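\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}_K}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Finite-time blow-up in a fully parabolic pursuit-evasion system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the indirect pursuit-evasion system
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla w)+u(\lambda_1+\mu_{11}u+\mu_{12}v),\\
v_t=D\Delta v+\xi\nabla\cdot(v\nabla z)+v(\lambda_2+\mu_{21}u+\mu_{22}v),\\
w_t=d_1\Delta w-\beta_1w+v,\qquad z_t=d_2\Delta z-\beta_2z+u
\end{array}\right.
\]
in smoothly bounded domains of dimension $n\ge3$. We prove that it has classical solutions which blow up in finite time, provided that $D$ is large, $d_1$ and $d_2$ are small, and the $\mu_{ij}$ are small compared with $\chi$ and $\xi$. This covers all $\chi,\xi>0$ in the absence of kinetics, and any Lotka--Volterra kinetics with logistic damping when $\chi$ and $\xi$ are large. The mass can be arbitrarily small and the blow-up point can be prescribed. To our knowledge this is the first blow-up result for the model, whose parabolic-elliptic version is known to have only bounded solutions in three dimensions.

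The singularity is described by an exact self-similar solution in which a contracting ring of predators encloses the prey.
\end{abstract}

\section{Introduction}

\head{Pursuit and evasion through chemical signals.}
Predators may follow a scent left by their prey, while the prey avoids a scent left by the predators. Following Tyutyunov, Titova and Arditi \cite{TTA}, such behavior is described by systems of the form
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla w)+u(\lambda_1+\mu_{11}u+\mu_{12}v), & x\in\Omega,\ t>0,\\
v_t=D\Delta v+\xi\nabla\cdot(v\nabla z)+v(\lambda_2+\mu_{21}u+\mu_{22}v), & x\in\Omega,\ t>0,\\
w_t=d_1\Delta w-\beta_1w+v, & x\in\Omega,\ t>0,\\
z_t=d_2\Delta z-\beta_2z+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=\partial_\nu z=0, & x\in\partial\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $u$ and $v$ are the densities of predators and prey, and $w$ and $z$ are the two signals. The feedback loop is negative: an excess of predators drives the prey away and thereby weakens the attraction of further predators.

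If $w_t$ and $z_t$ are dropped, this negative feedback prevents blow-up. For the system without kinetics, Tao and Winkler \cite{TW} proved global boundedness when $n\le3$, although blow-up occurs once both signals are attractive. Li, Tao and Winkler \cite{LTW} obtained global boundedness for $n\le3$ and arbitrary $\chi,\xi>0$ under Lotka--Volterra kinetics; see \cite{ATV} for the planar case.

Less is known about the fully parabolic system. The planar case is studied in \cite{AT}. Qi and Ke \cite{QK} constructed global classical solutions in higher dimensions when the logistic damping is sufficiently strong. Global existence and eventual regularity under milder damping are considered in \cite{TZK}.

\head{Problem setting and main objectives.}
It seems to have remained open whether smooth solutions of \eqref{0} can become singular when $n\ge3$. Known blow-up results for related systems rest on a positive feedback loop, in which a population is attracted by its own signal \cite{Win,Lan,Fue} or two populations attract each other \cite{TW,ZL}. For a pursuit-evasion model with direct prey-taxis, blow-up has been observed numerically \cite{MW}.

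We show that blow-up does occur in \eqref{0}, for an open set of parameters in every dimension $n\ge3$. Throughout, $\chi,\xi,D,d_1,d_2$ are positive, $\beta_i\ge0$, and $\lambda_i,\mu_{ij}\in\R$.

\head{Main results I. Self-similar solutions.}
The first result concerns the scale-invariant part of the system.

\begin{theo}\label{theo1}
Let $n\ge3$. There is $D_0=D_0(n)\ge1$ such that for each $D\ge D_0$ one can find $\eta_0=\eta_0(n,D)>0$ with the following property. If
\begin{equation}\label{par}
d_i\le\eta_0,\qquad |\mu_{i1}|\le\eta_0\xi,\qquad |\mu_{i2}|\le\eta_0\chi\qquad(i=1,2),
\end{equation}
then there are smooth radial functions $U_*,V_*,W_*,Z_*$ on $\R^n$ and constants $\alpha_1,\alpha_2,C>0$ such that
\begin{equation}\label{dec}
\frac{1}{C(1+|y|)^2}\le U_*,V_*\le\frac{C}{(1+|y|)^2},\qquad |\nabla W_*|+|\nabla Z_*|\le\frac{C}{1+|y|},
\end{equation}
and such that, with $y=x/\sqrt{|t|}$, the functions
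\begin{equation}\label{ss}
u_*=\frac{U_*(y)}{|t|},\quad v_*=\frac{V_*(y)}{|t|},\quad w_*=W_*(y)-\alpha_1\ln|t|,\quad z_*=Z_*(y)-\alpha_2\ln|t|
\end{equation}
solve the differential equations in \eqref{0}, with $\lambda_i=\beta_i=0$, in $\R^n\times(-\infty,0)$.
\end{theo}

\head{Main results II. Blow-up in bounded domains.}
These singularities persist in the presence of a boundary and of the linear terms.

\begin{theo}\label{theo2}
Let $n\ge3$ and $D\ge D_0(n)$, assume \eqref{par}, and let $\lambda_i\in\R$ and $\beta_i\ge0$ be arbitrary. Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, $x_0\in\Omega$ and $m_0>0$. Then there are $T>0$ and smooth nonnegative initial data with $\int_\Omega(u_0+v_0)<m_0$ for which \eqref{0} has a classical solution in $\Omega\times(0,T)$ satisfying
\[
\Big|(T-t)u(x,t)-U_*\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|+\Big|(T-t)v(x,t)-V_*\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)\Big|\le C(T-t)^\sigma
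\]
for all $x\in\Omega$ and $t\in(0,T)$, with some $C,\sigma>0$. In particular, $u(x_0,t)\to\infty$ and $v(x_0,t)\to\infty$ as $t\nearrow T$.
\end{theo}

For $\mu_{ij}=0$ there is no restriction on $\chi$ and $\xi$. For any given kinetics, such as $u(\lambda-u+av)$ and $v(\mu-v-bu)$, the last two conditions in \eqref{par} hold once $\chi$ and $\xi$ are large. The number $\eta_0$ comes from a compactness argument and is not explicit. The case of equal diffusion coefficients is not covered.

The time derivatives of the signals are essential, in every dimension. The following simple observation shows this; for $n=3$ see \cite{LTW}.

\begin{prop}\label{prop3}
Let $n\ge3$, $\beta_1,\beta_2,\mu_{12}>0$ and $\mu_{11},\mu_{21},\mu_{22}<0$. If $w_t$ and $z_t$ are replaced by $0$ in \eqref{0}, then every nonnegative classical solution with continuous initial data is global and bounded.
\end{prop}

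\head{Key steps in the proof.}
A slowly diffusing signal records where its producer has been. A contracting ring of predators therefore leaves a wall of repellent behind it, and this wall confines the prey. The compressed prey raises the attractant inside the ring and pulls the ring further inward.

To make this rigorous, we regard each density as a principal eigenfunction in the drift generated by the other (Section \ref{s2}). A truncated version of this problem has a fixed point, which we pass to the limit $d_1,d_2\to0$ (Section \ref{s3}). Two parameters, the central density of the prey and the radius of the ring, are adjusted so that both eigenvalues match the rate $|t|^{-1}$. The main work, in Section \ref{s4}, is to show that this adjustment succeeds and that no truncation is active.

Sections \ref{s5} and \ref{s6} transfer the singularity to bounded domains. We use the well-known strategy of removing finitely many unstable directions by a topological argument \cite{BK,MZ,CRS}, in a form that needs no knowledge of the unstable spectrum.

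\section{Some linear estimates}\label{s2}

Replacing $(u,v,w,z)$ by $(\xi u/D,\chi v,\chi w,\xi z/D)$, we may assume from now on that
\[
\chi=1\quad\mbox{and}\quad\xi=D.
\]
Condition \eqref{par} then amounts to smallness of $\eta:=\max_{i,j}\{d_i,|\mu_{ij}|\}$, depending on $n$ and $D$. Up to the end of Section \ref{s4}, $y\ge0$ is the radial variable, and
\[
a_*:=\frac{n-2}{2}\ge\frac12 .
\]

\subsection{Self-similar densities in a given drift}

Let $D\ge1$, $b\in L^\infty((0,\infty))$ and $a\ge0$. The linear Volterra problem
\begin{equation}\label{F}
F'=\Big(\frac{y}{2D}-b\Big)F-\frac aD\,y^{1-n}M,\qquad M(y):=\int_0^yr^{n-1}F(r)\,dr,\qquad F(0)=1,
\end{equation}
has a unique locally Lipschitz solution. It describes a density $|t|^{a-n/2}F(|x|/\sqrt{|t|})$ in an inward drift, so the rate in \eqref{ss} corresponds to $a=a_*$. With the weight $m(y):=y^{n-1}\exp\big(\frac{y^2}{4D}-\int_0^yb\big)$, the equation reads
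\begin{equation}\label{SL}
\Big(\frac{M'}{m}\Big)'=-\frac aD\,\frac Mm .
\end{equation}
Thus $F$ changes sign at its first zero, if it has one.

If $F>0$ on $[0,\infty)$, then $M'/m$ is positive and nonincreasing. Hence $M(y)\ge\frac{M'(y)}{m(y)}\int_0^ym$ and $\frac{M'(y)}{m(y)}\ge\frac aDM(y)\int_y^\infty\frac1m$. Together these give the Muckenhoupt-type inequality (cf.\ \cite{Muc})
\begin{equation}\label{Mu}
a\int_0^ym\;\int_y^\infty\frac1m\le D\qquad\mbox{for all }y>0 .
\end{equation}
As long as $F>0$, the function $\rho:=yM'/M=y^nF/M$ satisfies $\rho(0+)=n$ and
\begin{equation}\label{R}
y\rho'=\rho\,(n-\rho-yb)+\frac{y^2}{2D}\,(\rho-2a).
\end{equation}
Let $\B$ be the closed ball of radius $K\ge1$ in $L^\infty((0,\infty))$. In the weak-$*$ topology it is compact and metrizable.

\begin{lem}\label{lem21}
For each $b\in\B$ there is exactly one $a=a_D(b)\ge0$ such that $F=F_{D,b}$ is positive and $\rho(y)\to2a$ as $y\to\infty$. The map $b\mapsto(a,F)$ is continuous from $\B$ into $(0,\infty)\times C^0_{loc}([0,\infty))$. Moreover, with some $C=C(n,D,K)$,
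\begin{equation}\label{gr}
a\le C\qquad\mbox{and}\qquad C^{-1}\le(1+y)^{n-2a}F(y)\le C\quad\mbox{for all }y\ge0 .
\end{equation}
\end{lem}

\begin{proof}
We have $F>0$ for $a=0$, and by \eqref{Mu} positivity forces $a\le A=A(n,D,K)$. Let $a$ be the supremum of all values with $F>0$. Then $F\ge0$, and hence $F>0$.

Fix $C_1=C_1(n,D,K)$ so large that, for $y\ge C_1$ and all parameters in $[0,A+1]$, the right-hand side of \eqref{R} is at least $y$ if $\rho=2a+C_1/y$, and at most $-y$ if $0<\rho\le2a-C_1/y$. Let $y_1\ge C_1$. If $\rho(y_1)<2a-C_1/y_1$, then $\rho'\le-1$ from there on, so that $F$ reaches zero. If $\rho(y_1)>2a+C_1/y_1$, then the same holds for slightly larger parameters and persists for all $y\ge y_1$, contrary to the choice of $a$. Therefore
\begin{equation}\label{rho}
|\rho-2a|\le C_1/y\qquad\mbox{for all }y\ge C_1 .
\end{equation}
This excludes $a=0$, for which $F=\exp(\frac{y^2}{4D}-\int_0^yb)$.

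Let $\tilde a<a$. By \eqref{SL}, the Wronskian $(\tilde M'M-M'\tilde M)/m$ vanishes at $0$ and has derivative $(a-\tilde a)M\tilde M/(Dm)$. Hence $\tilde\rho>\rho$, so $\tilde\rho$ does not tend to $2\tilde a$. This proves uniqueness.

Only $\int_0^yb$ enters \eqref{SL}. So if $b_j\to b$ in $\B$, then along a subsequence $a_j$ converges and $F_j$ converges locally uniformly. The limit is a nonnegative, hence positive, solution which satisfies \eqref{rho}. Continuity now follows from uniqueness. By compactness, $a$ is bounded away from zero, and $F$ is bounded above and below on bounded intervals, uniformly in $b$. Integration of \eqref{rho} gives \eqref{gr}.
\end{proof}

We also need an upper bound which does not depend on $K$.

\begin{lem}\label{lem22}
Let $a_D(b)=a_*$, $H\ge0$, $\Gamma:=5nD(H+2n)$ and $Y\ge\sqrt\Gamma$. Suppose that $b\ge-1$ on $(0,Y)$ and $yb\le H$ on $(Y,\infty)$. Then $F_{D,b}\le C(1+y)^{-2}$, where $C$ depends only on $n$ and on an upper bound for $Y$.
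\end{lem}

\begin{proof}
If $y\ge Y$ and $2a_*+\Gamma/y^2\le\rho\le2n$, then the right-hand side of \eqref{R} is at least $-2n(2n+H)+\Gamma/(2D)>0$. So $\rho(y_1)>2a_*+\Gamma/y_1^2$ for some $y_1\ge Y$ would imply $\rho\ge\min\{\rho(y_1),2n\}>2a_*$ on $[y_1,\infty)$, which is impossible. Thus $\rho\le n-2+\Gamma/y^2$, and $M(y)\le2M(Y)(y/Y)^{n-2}$ for $y\ge Y$. On $[0,Y]$ we have $F\le\exp(Y^2/4+Y)$. Since $F=\rho M/y^n$, the claim follows.
\end{proof}

\subsection{Self-similar signals}

For $d\in(0,1]$ and a continuous function $F$ of polynomial growth, let $\langle F\rangle_d$ be its mean value with respect to the measure $r^{n-1}e^{-r^2/4d}dr$ on $(0,\infty)$. We define
\begin{equation}\label{T}
T_dF(y):=-\frac{y^{1-n}}{d}\int_0^ye^{\frac{y^2-r^2}{4d}}\big(F(r)-\langle F\rangle_d\big)r^{n-1}dr .
\end{equation}
Differentiation shows that a radial function $W$ with $W'=T_dF$ solves
\begin{equation}\label{W}
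\langle F\rangle_d+\frac y2W'=d\Delta W+F .
\end{equation}

\begin{lem}\label{lem23}
(i) For $y\ge1$ we have $|T_dF(y)|\le C(n)\|F\|_{L^\infty}/y$.

(ii) Let $d_j\to0$, and let $F_j\to F$ locally uniformly, with a common polynomial bound and common local Lipschitz bounds. Then $T_{d_j}F_j\to2(F-F(0))/y$ locally uniformly in $(0,\infty)$, and
\[
\limsup_{j\to\infty}\ \sup_{(0,1]}|T_{d_j}F_j|\le C(n)\limsup_{j\to\infty}\|F_j'\|_{L^\infty((0,2))}.
\]
\end{lem}

\begin{proof}
The integral in \eqref{T} vanishes when extended over $(0,\infty)$. Substituting $r^2=y^2+4ds$ in the complementary integral, we obtain
\begin{equation}\label{T2}
T_dF(y)=\frac2y\int_0^\infty e^{-s}\Big(1+\frac{4ds}{y^2}\Big)^{\frac{n-2}2}\Big(F\big(\sqrt{y^2+4ds}\,\big)-\langle F\rangle_d\Big)ds .
\end{equation}
This gives (i) and the convergence in (ii).

If $F$ is globally Lipschitz, then $|F(r)-\langle F\rangle_d|\le C\|F'\|_{L^\infty}(r+\sqrt d)$. Using \eqref{T} for $y\le\sqrt d$ and \eqref{T2} for $y\ge\sqrt d$, we get $|T_dF|\le C(n)\|F'\|_{L^\infty}$. If instead $F=0$ on $[0,2]$, then $|T_dF|\le d^{-1}e^{1/4d}|\langle F\rangle_d|$ on $(0,1]$. This tends to zero with $d$, because $\langle F\rangle_d=O(e^{-1/2d})$. The last assertion follows on splitting $F_j$ into $F_j(\min\{y,2\})$ and the remainder.
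\end{proof}

\section{A truncated profile problem and its limit}\label{s3}

We use three large constants, which will be fixed in Section \ref{s4} in the order $L_0=L_0(n)$, $D_0=D_0(n)>L_0^8$ and, for given $D\ge D_0$, $K=K(n,D)$. Let $L_1:=D^{1/8}$, and require that $K>72n^2L_1$. For $k\in[0,9]$ and $L\in[L_0,L_1]$ we write
\[
R:=2nL,\qquad\kappa:=kR^2,\qquad\delta:=e^{-L^2/2},
\]
and define the intervals
\[
I(y):=\begin{cases}[-\frac1{2L},\frac1{2L}], & y\le L,\\ [\kappa/y,K], & 2R\le y\le3R,\\ [-K,K], & \mbox{otherwise},\end{cases}
\qquad
J(y):=\begin{cases}[-L^{-5},L^{-5}], & y\le L,\\ [-K,K], & y>L.\end{cases}
\]
The nearest-point projection onto an interval $S$ is denoted by $\pi_S$. The lower bound on $[2R,3R]$ serves to exclude the trivial solution.

To each $(P,Q,k,L)\in\mathcal K:=\B\times\B\times[0,9]\times[L_0,L_1]$ we associate
\[
U:=\delta F_{1,P},\qquad a_u:=a_1(P),\qquad V:=F_{D,Q},\qquad a_v:=a_D(Q).
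\]
The profiles of predators and prey will be $U$ and $\kappa V$. We express the kinetic terms through the additional drifts
\[
e_1:=\frac{\int_0^yr^{n-1}U(\mu_{11}U+\mu_{12}\kappa V)dr}{y^{n-1}U},\qquad
e_2:=\frac{\int_0^yr^{n-1}V(\mu_{21}U+\mu_{22}\kappa V)dr}{Dy^{n-1}V},
\]
and let $\hat e_i:=\pi_{[-\sqrt\eta,\sqrt\eta]}e_i$. The truncated problem is
\begin{equation}\label{fix}
\begin{aligned}
P&=\pi_{I(y)}\big(-\kappa T_{d_1}V+\hat e_1\big),&\qquad k&=\pi_{[0,9]}(k+a_u-a_*),\\
Q&=\pi_{J(y)}\big(T_{d_2}U+\hat e_2\big),&\qquad L&=\pi_{[L_0,L_1]}(L+a_v-a_*).
\end{aligned}
\end{equation}
The two scalar equations are equivalent to
\begin{equation}\label{sg}
\begin{aligned}
&a_u\ge a_*\ \mbox{ if }k>0,&\qquad&a_u\le a_*\ \mbox{ if }k<9,\\
&a_v\ge a_*\ \mbox{ if }L>L_0,&\qquad&a_v\le a_*\ \mbox{ if }L<L_1.
\end{aligned}
\end{equation}
We call an element of $\mathcal K$ a \emph{limit state} if it satisfies \eqref{sg} and
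\begin{equation}\label{lim}
P=\pi_{I(y)}P^0,\quad Q=\pi_{J(y)}Q^0,\qquad\mbox{where}\quad P^0:=\frac{2\kappa(1-V)}y,\quad Q^0:=\frac{2(U-\delta)}y .
\end{equation}

\begin{lem}\label{lem31}
For $\eta\le1$, problem \eqref{fix} has a solution in $\mathcal K$. Any sequence of solutions with $\eta_j\to0$ has a subsequence converging in $\mathcal K$ to a limit state.
\end{lem}

\begin{proof}
The right-hand sides of \eqref{fix} map the compact convex set $\mathcal K$ into itself. If the arguments converge, then by Lemma \ref{lem21} the new drifts converge boundedly and almost everywhere, hence in $\B$. So the map is continuous, and the Schauder--Tychonoff theorem provides a fixed point. The second claim follows in the same way from Lemmas \ref{lem21} and \ref{lem23}(ii), since \eqref{sg} is preserved under limits.
\end{proof}

\section{Properties of limit states. Proof of Theorem \ref{theo1}}\label{s4}

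Let $(P,Q,k,L)$ be a limit state. Note that $D\ge L^8$ and $\kappa\le36n^2L^2$. In this section $c$ and $C$ denote positive constants depending only on $n$, and $L_0$ is enlarged finitely many times depending only on $n$. We write $\rho_u$ and $\rho_v$ for the functions $\rho$ belonging to $U$ and $V$, and put
\[
M(y):=\int_0^yr^{n-1}U,\qquad B(y):=\int_0^yQ .
\]

\subsection{A priori bounds}

The prey density is almost nonincreasing. This keeps the pull on the predators from exceeding the speed $y/2$ by more than a constant.

\begin{lem}\label{lem41}
We have $0<k<9$, $a_u=a_*$ and $a_v\le n$. Furthermore,
\begin{gather}
V\le2\quad\mbox{and}\quad-1\le yP^0\le18R^2\qquad\mbox{on }(0,L^2],\label{41a}\\
P=P^0\le\frac y2+5\qquad\mbox{on }(L,R+1].\label{41b}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{lim}, $Q\ge-L^{-5}$ on $(0,L]$ and $Q\ge-2\delta/y$ on $(L,\infty)$. In particular $yQ\ge-1$. If $a_v>n$, then \eqref{R} would give $\rho_v\le2n$ throughout, contradicting $\rho_v\to2a_v$.

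The negative part of $Q$ has integral at most $2L^{-4}$ over $(0,L^2)$. Since $V'\le(\frac y{2D}-Q)V$, it follows that for $0\le y_1\le y_2\le L^2$,
\begin{equation}\label{Vup}
V(y_2)\le V(y_1)\exp\big(\tfrac14L^{-4}-B(y_2)+B(y_1)\big)\le(1+3L^{-4})V(y_1).
\end{equation}
Hence $V\le2$, and as $yP^0=2\kappa(1-V)$,
\begin{equation}\label{mon}
y_2P^0(y_2)\ge y_1P^0(y_1)-1\qquad\mbox{for }0<y_1\le y_2\le L^2 .
\end{equation}
Letting $y_1\to0$ yields \eqref{41a}. In view of $K>18R^2/L$, we have $P=P^0$ on $(L,2R)$.

If $k=0$, then $P=0$, so $U$ is constant and $a_u=n/2$, contrary to \eqref{sg}. Thus $k>0$ and $a_u\ge a_*\ge\frac12$. We claim that
\begin{equation}\label{no}
\mbox{no interval of length 3 in $[L,\infty)$ has $P\ge\frac y2+1$ throughout.}
\end{equation}
Indeed, on such an interval the weight $m$ would be nonincreasing, and \eqref{Mu} at the midpoint would give $a_u\le\frac49$.

If $k=9$, then $P\ge9R^2/y\ge3R$ on $[2R,3R]$, which violates \eqref{no}. So $k<9$ and $a_u=a_*$. Finally, suppose that $P^0(y_1)>\frac{y_1}2+5$ for some $y_1\in(L,R+1]$. Then \eqref{mon} gives $yP(y)\ge\frac{y_1^2}2+5y_1-1\ge\frac{y^2}2+y$ on $[y_1,y_1+3]$, again violating \eqref{no}.
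\end{proof}

Next we remove the truncation of $Q$, and that of $P$ on $(0,L]$.

\begin{lem}\label{lem42}
There is a nondecreasing function $\Phi$, depending only on $n$, such that $U\le\Phi(L)(1+y)^{-2}$. On $(0,L]$,
\begin{equation}\label{in}
|U'|\le CLe^{-L^2/4},\qquad|V'|\le CL^{-5},\qquad|Q^0|<L^{-5},\qquad|P^0|<\frac1{2L}.
\end{equation}
If $K>2\Phi(L_1)+2$, which we assume from now on, then $|Q^0|<K$ on $[L,\infty)$, and $Q=Q^0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
We have $P\ge-1$ on $(0,L^2)$ and $yP\le18R^2$ on $(L,\infty)$. So Lemma \ref{lem22} applies to $U/\delta$, with diffusivity $1$, $H=18R^2$ and $Y=L^2$.

On $(0,L]$ the truncations give $U\le\delta e^{L^2/4+1/2}$. The bounds for $U'$ and $V'$ now follow from \eqref{F}, together with $V\le2$, $a_u,a_v\le n$ and $D\ge L^8$. They imply $|Q^0|\le CLe^{-L^2/4}$ and $|P^0|\le CL^{-3}$ on $(0,L]$. The last claim is immediate.
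\end{proof}

\subsection{The ring of predators}

The central step is to show that the repellent forms a wall whose height grows at least linearly in $L$.

\begin{lem}\label{lem43}
We have $B\ge cL$ and $V\le2e^{-cL}$ on $[R+1,L^2]$.
\end{lem}

\begin{proof}
Let $\gamma:=\frac1{4n}$ and $\theta:=\frac\gamma{72n^2}$. By \eqref{in}, $V>1-\theta$ on $[0,L]$. Let $y_0\in(L,R]$ be maximal such that $V\ge1-\theta$ on $[0,y_0]$. Since $2\kappa\theta\le\gamma L^2$, we have
\[
yP\le\tfrac12+\gamma y^2\qquad\mbox{on }(0,y_0].
\]

\emph{Step 1: growth of $U$.} At a point of $(0,y_0]$ where $\rho_u=n-1+\gamma y^2$, equation \eqref{R} gives
\[
y\rho_u'\ge\frac{\rho_u}2+y^2\Big[\Big(\frac12-2\gamma\Big)\rho_u-a_*\Big]>y^2\Big[\frac12-2\gamma(n-1)\Big]=2\gamma y^2 .
\]
As $\rho_u(0+)=n$, it follows that
\begin{equation}\label{rl}
\rho_u\ge n-1+\gamma y^2\qquad\mbox{on }(0,y_0].
\end{equation}

\emph{Step 2: $U(y_0)\ge cL^2$.} Suppose first that $y_0=R$. On $(0,1]$ we have $U'/U=\frac y2-P-a_*y/\rho_u\ge-1$, so $M(1)\ge c\delta$. Integrating \eqref{rl} gives $M(R)\ge c\delta e^{\gamma R^2/2}=ce^{(n-1)L^2/2}$. Hence $U(R)\ge R^{-n}M(R)\ge L^2$.

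Otherwise $V(y_0)=1-\theta$. By \eqref{F} and Lemma \ref{lem41}, $V'\ge-2Q_+-2y/D$ on $(0,R)$. Therefore
\[
\theta\le2L^{-4}+4\int_L^{y_0}\frac Uy\,dy+\frac{R^2}D .
\]
For large $L$, this and \eqref{rl} show that
\[
\frac\theta8\le\int_L^{y_0}\frac Uy\,dy\le\frac{M(y_0)}{L^n}=\frac{y_0^n\,U(y_0)}{L^n\rho_u(y_0)}\le\frac{(2n)^nU(y_0)}{\gamma L^2}.
\]

\emph{Step 3: $U$ stays large on an interval of fixed length.} Let $h:=M/M'=y/\rho_u$. By \eqref{rl}, $h(y_0)\le1$. By \eqref{F} and \eqref{41b}, on $[y_0,R+1]$ we have
\[
h'=1-\Big(\frac{n-1}y+\frac y2-P\Big)h+a_*h^2\le1+5h+a_*h^2,\qquad\frac{U'}U\ge-5-a_*h .
\]
Let $s:=1/(11+2n)$. On $[y_0,y_0+s]$ we then obtain first $h\le2$, and next $U\ge U(y_0)/e\ge cL^2$. Consequently
\[
B(y_0+s)-B(y_0)=\int_{y_0}^{y_0+s}\frac{2(U-\delta)}y\,dy\ge cL .
\]
The negative part of $Q$ contributes at most $2L^{-4}$ on $(0,L^2)$. This proves the bound for $B$, and \eqref{Vup} gives the bound for $V$.
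\end{proof}

For $L=L_1$ this wall confines the prey too well, while for $L=L_0$ it is too low compared with $D$.

\begin{lem}\label{lem44}
If $D_0$ is large enough, then $L_0<L<L_1$ and $a_v=a_*$.
\end{lem}

\begin{proof}
Suppose that $L=L_1$, so that $D=L^8$. The weight belonging to $V$ is $m=y^{n-1}e^{y^2/4D-B}$. We have $\int_0^1m\ge c$, and $\int_{R+1}^{R+2}\frac1m\ge cL^{1-n}e^{cL}$ by Lemma \ref{lem43}. Thus \eqref{Mu} yields $a_v\le CL^{n+7}e^{-cL}<\frac12$, contrary to \eqref{sg}. The choice of $L_0$ is now complete.

Suppose that $L=L_0$, so that $a_v\le a_*$. Let $\bar Q:=1$ on $(0,L_0]$ and $\bar Q:=2\Phi(L_0)y^{-3}$ on $(L_0,\infty)$. Then $-1\le Q\le\bar Q$, and $\bar Q$ is bounded, integrable and independent of $D$. We can therefore fix $y_1=y_1(n)$ such that $y\bar Q\le\frac12$ for $y\ge y_1$ and
\[
\int_0^{y_1}r^{n-1}\exp\Big(\int_r^{y_1}\bar Q\Big)dr\le\frac{y_1^n}{n-\frac12}.
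\]
On $[0,y_1]$, equation \eqref{F} gives $|(Ve^B)'|\le C/D$, and so $V=e^{-B}(1+O(1/D))$. Hence $\rho_v(y_1)\ge(n-\frac12)(1-C/D)>n-1$ if $D_0$ is large. For $y\ge y_1$, the right-hand side of \eqref{R} is positive at $\rho_v=n-1$. So $\rho_v\ge n-1$ on $[y_1,\infty)$, which contradicts $\rho_v\to2a_v\le n-2$.

Thus $L_0<L<L_1$, and $a_v=a_*$ by \eqref{sg}.
\end{proof}

\begin{lem}\label{lem45}
If $K=K(n,D)$ is large enough, then for every $y>0$ the numbers $P^0(y)$ and $Q^0(y)$ lie in the interior of $I(y)$ and $J(y)$, respectively.
\end{lem}

\begin{proof}
Since $a_v=a_*$, $Q\ge-1$ and $yQ\le2\Phi(L_1)$, Lemma \ref{lem22} bounds $V$ by a constant depending only on $n$ and $D$. The same is then true of $|P^0|$ on $[L,\infty)$, and we choose $K$ larger than this bound. On $[2R,3R]$ we have $V<\frac12$ by Lemma \ref{lem43}, and so $P^0>\kappa/y$, because $\kappa>0$. The remaining cases are contained in Lemma \ref{lem42}.
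\end{proof}

\subsection{Return to positive signal diffusion}

\begin{proof}[Proof of Theorem \ref{theo1}]
Fix $D\ge D_0$ and $K$ as above. We claim that, for sufficiently small $\eta$, every solution of \eqref{fix} satisfies
\begin{equation}\label{ex}
a_u=a_v=a_*,\qquad P=-\kappa T_{d_1}V+e_1,\qquad Q=T_{d_2}U+e_2 .
\end{equation}
By Lemma \ref{lem31}, it suffices to verify this for large $j$ along any sequence of solutions with $\eta_j\to0$ which converges to a limit state.

By Lemmas \ref{lem41} and \ref{lem44}, we have $0<k_j<9$ and $L_0<L_{(j)}<L_1$ for large $j$, where $L_{(j)}$ is the last component of the $j$-th solution. So \eqref{sg} gives $a_{u,j}=a_{v,j}=a_*$. By \eqref{gr}, $U_j$ and $V_j$ are then comparable to $(1+y)^{-2}$, uniformly in $j$. Since $n\ge3$, the function $y^{1-n}(1+y)^2\int_0^yr^{n-1}(1+r)^{-4}dr$ is bounded. It follows that $\sup|e_{i,j}|=O(\eta_j)$, and that $\hat e_{i,j}=e_{i,j}$ for large $j$.

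It remains to see that the functions $-\kappa_jT_{d_{1,j}}V_j+e_{1,j}$ and $T_{d_{2,j}}U_j+e_{2,j}$ are not changed by the projections in \eqref{fix}. We distinguish three ranges.
\begin{itemize}
\item For large $y$ they are bounded by $1$, uniformly in $j$, by Lemma \ref{lem23}(i).
\item On $(0,1]$ they are bounded by $CL^{-3}+o(1)$ and $CLe^{-L^2/4}+o(1)$, respectively. This follows from Lemma \ref{lem23}(ii), because the derivative bounds in \eqref{in} used only the truncations and $a_u,a_v\le n$. We include in the choice of $L_0$ that these bounds are smaller than $\frac1{2L}$ and $L^{-5}$.
\item On compact subsets of $(0,\infty)$ they converge uniformly to the continuous functions $P^0$ and $Q^0$. The strict inequalities of Lemma \ref{lem45} extend to neighborhoods of $[1,L]$ and $[2R,3R]$, so the dependence of these intervals on $j$ is harmless.
\end{itemize}
This proves \eqref{ex}.

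Given such a solution, let $U_*:=U$, $V_*:=\kappa V$, $W_*':=T_{d_1}V_*$, $Z_*':=T_{d_2}U_*$, $\alpha_1:=\langle V_*\rangle_{d_1}$ and $\alpha_2:=\langle U_*\rangle_{d_2}$. We insert \eqref{ex} into \eqref{F}, multiply by $y^{n-1}$ and differentiate. Since $a_*-\frac n2=-1$, this gives
\begin{align*}
U_*+\tfrac y2U_*'&=\Delta U_*-\nabla\cdot(U_*\nabla W_*)+U_*(\mu_{11}U_*+\mu_{12}V_*),\\
V_*+\tfrac y2V_*'&=D\Delta V_*+D\nabla\cdot(V_*\nabla Z_*)+V_*(\mu_{21}U_*+\mu_{22}V_*).
\end{align*}
Together with \eqref{W}, these are the equations for \eqref{ss}. All four functions are locally Lipschitz on $\R^n$. Hence the equations hold weakly across the origin, and elliptic regularity shows that the functions are smooth. The bounds \eqref{dec} follow from \eqref{gr} and Lemma \ref{lem23}(i).
\end{proof}

\section{Linearization about the self-similar solution}\label{s5}

From now on $y\in\R^n$. Let $X:=L^\infty(\R^n;\R^{2+2n})$, with elements $Y=(\varphi_1,\varphi_2,p_1,p_2)$. These represent perturbations of $(u,v,\nabla w,\nabla z)$. Let $X_0$ be the closure in $X$ of
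\[
\mathcal D:=\big\{(\varphi_1,\varphi_2,\nabla\omega_1,\nabla\omega_2)\ :\ \varphi_i,\omega_i\in C_0^\infty(\R^n)\big\}.
\]
For $s\in[-1,0)$, the linearized system is
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\partial_s\varphi_1=\Delta\varphi_1-\nabla\cdot(\varphi_1\nabla w_*+u_*p_1)+(2\mu_{11}u_*+\mu_{12}v_*)\varphi_1+\mu_{12}u_*\varphi_2,\\
\partial_s\varphi_2=D\Delta\varphi_2+D\nabla\cdot(\varphi_2\nabla z_*+v_*p_2)+\mu_{21}v_*\varphi_1+(\mu_{21}u_*+2\mu_{22}v_*)\varphi_2,\\
\partial_sp_1=d_1\Delta p_1+\nabla\varphi_2,\qquad\partial_sp_2=d_2\Delta p_2+\nabla\varphi_1 .
\end{array}\right.
\end{equation}
By Duhamel's formula, it has a unique bounded solution on $[-1,-q]$ for each datum in $X$ and each $q\in(0,1)$. Dropping all terms which contain the self-similar solution gives what we call the \emph{free system}. Its solution operators are bounded on $X$, uniformly in $q$.

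Let
\[
(\mathcal R_qY)(y):=(q\varphi_1,q\varphi_2,\sqrt q\,p_1,\sqrt q\,p_2)(\sqrt q\,y),\qquad\mbox{so that}\quad\|\mathcal R_q\|\le\sqrt q .
\]
Define $A:X\to X$ by $AY(-1):=\mathcal R_{1/2}Y(-\frac12)$ for solutions of \eqref{lin}, and define $A_0$ in the same way for the free system. By scale invariance,
\begin{equation}\label{pow}
A^\ell Y(-1)=\mathcal R_qY(-q)\quad\mbox{for }q=2^{-\ell},\qquad\mbox{and}\qquad\|A_0^\ell\|\le C\,2^{-\ell/2}.
\end{equation}

Only finitely many directions are unstable, and all of them can be reached by compactly supported perturbations.

\begin{lem}\label{lem51}
There are $\sigma\in(0,\frac12)$ and a bounded projection $\Pi$ of $X$ onto a finite-dimensional subspace $\mathcal U$ such that $\Pi$ commutes with $A$, $A$ is invertible on $\mathcal U$, and
\begin{equation}\label{dich}
2^{\sigma\ell}\|A^\ell(1-\Pi)\|\to0,\qquad2^{-\sigma\ell}\|(A|_{\mathcal U})^{-\ell}\|\to0\qquad\mbox{as }\ell\to\infty .
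\end{equation}
Moreover, there is a linear map $E:\mathcal U\to\mathcal D$ with $\Pi E=\mathrm{id}_{\mathcal U}$.
\end{lem}

\begin{proof}
Fix $\ell$, and consider the solutions of \eqref{lin} and of the free system with the same datum $Y$. Their difference solves the free system with zero datum and with sources $\nabla\cdot G+g$ in the first two equations. By \eqref{dec}, $|G|+|g|\le C\|Y\|(1+|y|)^{-1}$ on $[-1,-2^{-\ell}]$.

By Duhamel's formula, this difference is bounded by $C\|Y\|(1+|y|)^{-1}$ and has H\"older norm at most $C\|Y\|$. Its last two components are gradients of functions vanishing at infinity. Hence $A^\ell-A_0^\ell$ is compact and maps $X$ into $X_0$.

By \eqref{pow} and the analytic Fredholm theorem, the spectrum of $A$ outside the closed disk of radius $2^{-1/2}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\sigma\in(0,\frac12)$ such that none of them has modulus $2^{-\sigma}$. Let $\Pi$ be the spectral projection, which is real, for those of larger modulus. Then \eqref{dich} follows from the spectral radius formula.

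For $Y\in\mathcal U$ put $Y_\ell:=(A|_{\mathcal U})^{-\ell}Y$. Then $\mathrm{dist}(Y,X_0)\le\|A_0^\ell Y_\ell\|\le C2^{(\sigma-1/2)\ell}\|Y\|\to0$, so $\mathcal U\subset X_0$. Approximating a basis of $\mathcal U$ by elements of $\mathcal D$, we obtain a linear map $\tilde E:\mathcal U\to\mathcal D$ for which $\Pi\tilde E$ is invertible. We take $E:=\tilde E(\Pi\tilde E)^{-1}$.
\end{proof}

\section{Blow-up in bounded domains. Proof of Theorem \ref{theo2}}\label{s6}

We let $x_0=0$ and shift time so that blow-up will occur at $t=0$. By standard local theory \cite{Ama}, smooth compatible data generate a unique classical solution of \eqref{0}. It depends continuously on the data, preserves nonnegativity, and continues as long as $u$ and $v$ remain bounded.

Fix $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$, with $\zeta=1$ near $0$, and with small support. Let
\[
(\bar u,\bar v,\bar w,\bar z):=\zeta\cdot(u_*,v_*,w_*,z_*).
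\]
By \eqref{dec}, the functions $u_*,v_*,\nabla w_*,\nabla z_*$ are bounded away from $x=0$, and $|w_*|+|z_*|\le C\ln\frac1{|t|}$ in $\Omega$ for $|t|\le\frac12$. Inserting $(\bar u,\bar v,\bar w,\bar z)$ into \eqref{0} therefore leaves residuals $\nabla\cdot G_i+g_i$ in the first two equations and $g_3,g_4$ in the last two. Here the $G_i$ have compact support in $\Omega$, and
\begin{equation}\label{res}
|G_1|+|G_2|+|g_3|+|g_4|\le C\ln\frac1{|t|},\qquad|g_1|+|g_2|\le\frac C{|t|}.
\end{equation}

For a solution of \eqref{0} and $\tau>0$, we define
\[
Y^\tau(y,s):=\big(\tau(u-\bar u),\ \tau(v-\bar v),\ \sqrt\tau\,\nabla(w-\bar w),\ \sqrt\tau\,\nabla(z-\bar z)\big)(\sqrt\tau\,y,\tau s)
\]
for $y\in\Omega_\tau:=\tau^{-1/2}\Omega$, and extend this by zero to $\R^n$. Then $Y^{q\tau}(-1)=\mathcal R_qY^\tau(-q)$. The essential point of the next lemma is that $C_*$ does not depend on $q$.

\begin{lem}\label{lem61}
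There is $C_*>0$ such that for all $N\ge1$ and $q=2^{-\ell}$ one can find $\tau_0>0$ with the following property. Let $\tau\le\tau_0$, and suppose that a classical solution satisfies $\|Y^\tau(-1)\|\le N\tau^\sigma$ at time $-\tau$. Then it exists up to time $-q\tau$, it satisfies $\|Y^\tau(s)\|\le C(q)N\tau^\sigma$ for $s\in[-1,-q]$, and
\[
\|Y^{q\tau}(-1)-A^\ell Y^\tau(-1)\|\le C_*\sqrt q\,N\tau^\sigma .
\]
\end{lem}

\begin{proof}
Put $\eps:=N\tau^\sigma$. Below, $o(\eps)$ refers to $\tau\to0$ with $N$ and $q$ fixed.

The Neumann heat kernel $\mathcal G$ of $\Omega$ is symmetric, and for $0<t\le1$ it satisfies \cite{EI}
\[
|\mathcal G(x,x',t)|+\sqrt t\,|\nabla_x\mathcal G(x,x',t)|\le Ct^{-n/2}e^{-|x-x'|^2/(Ct)} .
\]
By scaling, the same bound holds in $\Omega_\tau$ for $t\le1/\tau$. Hence, in the supremum norm and uniformly in $\tau$,
\[
\|\nabla e^{t\Delta}f\|\le Ct^{-1/2}\|f\|,\qquad\|\nabla e^{t\Delta}f\|\le C\|\nabla f\|,\qquad\|e^{t\Delta}\nabla\cdot G\|\le Ct^{-1/2}\|G\|,
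\]
where $G\cdot\nu=0$ on the boundary. For the second estimate one subtracts $f(x)$ under the integral.

In $\Omega_\tau$, the function $Y^\tau$ solves \eqref{lin} with the following modifications.
\begin{itemize}
\item The coefficients are replaced by rescaled versions of $\bar u,\bar v,\nabla\bar w,\nabla\bar z$. These are bounded by $C(q)(1+|y|)^{-1/2}$, and they coincide with those of \eqref{lin} for $|y|\le c/\sqrt\tau$.
\item There are quadratic terms, and linear terms with coefficients $\tau\lambda_i$ and $\tau\beta_i$.
\item There are rescaled residuals. By \eqref{res} they are $O(\sqrt\tau)=o(\eps)$.
\end{itemize}
We use Duhamel's formula for the Neumann problems, absorbing the terms with $\beta_i$ into the semigroups for the signals. The singular Gronwall inequality and a continuity argument then give existence up to $s=-q$, with $\|Y^\tau(s)\|\le C(q)\eps$. The remaining terms in the second and third items contribute $o(\eps)$.

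Let $\tilde Y$ be the solution of \eqref{lin} in $\R^n$ with $\tilde Y(-1)=Y^\tau(-1)$. The free evolutions of this datum, in $\Omega_\tau$ and in $\R^n$, are bounded by $C_0\eps$, where $C_0$ does not depend on $q$ or $\tau$. Since the coefficients decay in $y$, the Gaussian bounds provide $\varrho=\varrho(q)$ such that, for small $\tau$,
\[
|Y^\tau(y,-q)|\le(C_0+1)\eps\quad\mbox{and}\quad|\tilde Y(y,-q)|\le(C_0+1)\eps\qquad\mbox{for }|y|\ge\varrho .
\]

We claim that $|Y^\tau-\tilde Y|(y,-q)\le\eps$ for $|y|\le\varrho$ if $\tau$ is small. Otherwise, take counterexamples with $\tau\to0$. The functions $(Y^\tau-\tilde Y)/\eps$ are bounded and vanish at $s=-1$. On balls exhausting $\R^n$, they solve \eqref{lin} up to errors $\nabla\cdot G+g$ with $G,g\to0$ uniformly. By interior H\"older estimates, a subsequence converges locally uniformly to a bounded solution of \eqref{lin} with zero datum. This solution vanishes, which is a contradiction.

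Thus $\|Y^\tau(-q)-\tilde Y(-q)\|\le C_*\eps$ with $C_*:=2C_0+2$. Applying $\mathcal R_q$ and \eqref{pow} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $N_0:=\max\{1,\|(1-\Pi)E\|\}$ and $N:=N_0+1$. By \eqref{dich} and $\sigma<\frac12$, we can fix $q=2^{-\ell}$ such that $\Lambda:=q^{-\sigma}A^\ell|_{\mathcal U}$ satisfies $\|\Lambda^{-1}\|\le\frac12$ and
\begin{equation}\label{q}
\|A^\ell(1-\Pi)\|\le\tfrac12q^\sigma,\qquad(1+\|\Pi\|)\,C_*Nq^{\frac12-\sigma}\le\tfrac12 .
\end{equation}

Let $T\le\tau_0$ be small, and let $\mathcal O$ be the closed unit ball of $\mathcal U$. For $f\in\mathcal O$ write $Ef=(\varphi_1,\varphi_2,\nabla\omega_1,\nabla\omega_2)$ with $\omega_i\in C_0^\infty(\R^n)$, and prescribe
\[
(u,v,w,z)(x,-T):=(\bar u,\bar v,\bar w,\bar z)(x,-T)+T^\sigma\big(T^{-1}\varphi_1,T^{-1}\varphi_2,\omega_1,\omega_2\big)\big(x/\sqrt T\big).
\]
The supports of all $\varphi_i$ and $\omega_i$ lie in one fixed ball, on which $U_*$ and $V_*$ are bounded away from zero. For small $T$, the data for $u$ and $v$ are therefore nonnegative. Their total mass is at most $C\int_{\mathrm{supp}\,\zeta}|x|^{-2}dx+CT^{n/2-1}$, which is less than $m_0$ if $\mathrm{supp}\,\zeta$ and $T$ are small. Adding constants to the data for $w$ and $z$ makes them nonnegative, without changing $u,v,\nabla w,\nabla z$.

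Put $\tau_j:=q^jT$, $Y_j:=\tau_j^{-\sigma}Y^{\tau_j}(-1)$ and $f_j:=\Pi Y_j$. Then $Y_0=Ef$ and $f_0=f$. Let $\mathcal O_j$ be the set of $f\in\mathcal O$ for which the solution exists up to time $-\tau_j$ and $\|f_i\|\le1$ for all $i\le j$.

We claim that $\|(1-\Pi)Y_j\|\le N_0$ on $\mathcal O_j$. This is true for $j=0$. If it holds for some $j$, then $\|Y_j\|\le N$ on $\mathcal O_j$. By Lemma \ref{lem61} and \eqref{q}, the solution then reaches time $-\tau_{j+1}$, with
\begin{equation}\label{rec}
\|(1-\Pi)Y_{j+1}\|\le\tfrac12N_0+\tfrac12\le N_0,\qquad f_{j+1}=\Lambda f_j+r_j(f),\qquad\|r_j(f)\|\le1 .
\end{equation}
This proves the claim. The same induction shows that $\mathcal O_j$ is compact and that $r_j$ is continuous on it.

Extend each $r_j$ to a continuous map $\mathcal O\to\mathcal O$, taking $r_j=0$ if $\mathcal O_j$ is empty. The map $f\mapsto-\sum_{i\ge0}\Lambda^{-i-1}r_i(f)$ is continuous from $\mathcal O$ into itself, so by Brouwer's theorem it has a fixed point $f$. The vectors
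\[
\tilde f_j:=-\sum_{i\ge j}\Lambda^{j-i-1}r_i(f)
\]
belong to $\mathcal O$ and satisfy $\tilde f_0=f$ and $\tilde f_{j+1}=\Lambda\tilde f_j+r_j(f)$. By \eqref{rec} and induction, $f\in\mathcal O_j$ and $f_j=\tilde f_j$ for every $j$.

The corresponding solution thus exists on $[-T,0)$, and Lemma \ref{lem61} gives
\[
|u-\bar u|+|v-\bar v|\le C|t|^{\sigma-1}\qquad\mbox{in }\Omega\times[-T,0).
\]
Since $u_*-\bar u$ and $v_*-\bar v$ are bounded, the theorem follows after shifting time by $T$.
\end{proof}

\section{The parabolic-elliptic system. Proof of Proposition \ref{prop3}}

\begin{proof}[Proof of Proposition \ref{prop3}]
The interaction terms cancel in $\frac d{dt}\int_\Omega(|\mu_{21}|u+\mu_{12}v)$, so the logistic terms make $\int_\Omega u$ bounded. Elliptic regularity then gives $\|z\|_{L^\infty}\le C\|u\|_{L^n}\le C\|u\|_{L^\infty}^{1-1/n}$.

Since $-d_1\Delta w\le v$ and $d_2\Delta z\le\beta_2z$, we have
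\begin{align*}
u_t&\le\Delta u-\chi\nabla w\cdot\nabla u+u(\lambda_1+Cv-|\mu_{11}|u),\\
v_t&\le D\Delta v+\xi\nabla z\cdot\nabla v+v(\lambda_2+Cz-|\mu_{22}|v).
\end{align*}
Let $S_u$ and $S_v$ be the suprema of $u$ and $v$ over $\Omega\times(0,t)$, where $t$ lies in the existence interval. By the maximum principle, $S_u\le C(1+S_v)$ and $S_v\le C(1+S_u^{1-1/n})$, with $C$ independent of $t$. Hence both are bounded, and the solution is global.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ama} H.~Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.
\bibitem{AT} P.~Amorim, B.~Telch, A chemotaxis predator-prey model with indirect pursuit-evasion dynamics and parabolic signal. \emph{J. Math. Anal. Appl.} 500 (2021), 125128.
\bibitem{ATV} P.~Amorim, B.~Telch, L.~M.~Villada, A reaction-diffusion predator-prey model with pursuit, evasion, and nonlocal sensing. \emph{Math. Biosci. Eng.} 16 (2019), 5114--5145.
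\bibitem{BK} J.~Bricmont, A.~Kupiainen, Universality in blow-up for nonlinear heat equations. \emph{Nonlinearity} 7 (1994), 539--575.
\bibitem{CRS} C.~Collot, P.~Rapha\"el, J.~Szeftel, On the stability of type I blow up for the energy super critical heat equation. \emph{Mem. Amer. Math. Soc.} 260 (2019).
\bibitem{EI} S.~D.~Eidel'man, S.~D.~Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem. \emph{Trans. Moscow Math. Soc.} 23 (1970), 179--242.
\bibitem{Fue} M.~Fuest et al., Blow-up in the fully parabolic Keller--Segel system with logistic source. arXiv:2612.31231.
\bibitem{Lan} J.~Lankeit, Finite-time blow-up in the three-dimensional fully parabolic attraction-dominated attraction-repulsion chemotaxis system. arXiv:2103.17044.
\bibitem{LTW} G.~Li, Y.~Tao, M.~Winkler, Large time behavior in a predator-prey system with indirect pursuit-evasion interaction. \emph{Discrete Contin. Dyn. Syst. Ser. B} 25 (2020), 4383--4396.
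\bibitem{MZ} F.~Merle, H.~Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. \emph{Duke Math. J.} 86 (1997), 143--195.
\bibitem{MW} P.~Mishra, D.~Wrzosek, Repulsive chemotaxis and predator evasion in predator prey models with diffusion and prey taxis. arXiv:2107.01665.
\bibitem{Muc} B.~Muckenhoupt, Hardy's inequality with weights. \emph{Studia Math.} 44 (1972), 31--38.
\bibitem{QK} D.~Qi, Y.~Ke, Large time behavior in a predator-prey system with pursuit-evasion interaction. \emph{Discrete Contin. Dyn. Syst. Ser. B} 27 (2022), 4531--4549.
\bibitem{TZK} H.~Tang, J.~Zheng, Y.~Ke, A fully parabolic predator-prey system with indirect pursuit-evasion and mild logistic damping: global existence, eventual regularity and asymptotic behaviour. arXiv:2611.40669.
\bibitem{TW} Y.~Tao, M.~Winkler, Boundedness vs.\ blow-up in a two-species chemotaxis system with two chemicals. \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015), 3165--3183.
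\bibitem{TTA} Yu.~Tyutyunov, L.~Titova, R.~Arditi, A minimal model of pursuit-evasion in a predator-prey system. \emph{Math. Model. Nat. Phenom.} 2 (2007), 122--134.
\bibitem{Win} M.~Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system. \emph{J. Math. Pures Appl.} 100 (2013), 748--767.
\bibitem{ZL} Z.~Zeng, Y.~Li, Critical blow-up lines in a two-species quasilinear chemotaxis system with two chemicals. arXiv:2601.04994.
\end{thebibliography}
\end{document}
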